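# A short proof of support stability for the BLASSO with random features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poon, Keriven and Peyré proved that the BLASSO with random measurements returns exactly the right number of spikes, for an explicit range of noise levels, when the spikes are separated in the Fisher metric. We give a short proof. The main step compares the minimiser with one explicit measure. This replaces both the quantitative implicit function theorem and the analysis of certificates with moving support. We also correct three assertions of the printed theorem, with a counterexample to each.

## 1. Introduction

### Known results

Duval and Peyré [3] showed that a non-degenerate minimal norm certificate implies exact support recovery for sufficiently small noise. Poon, Keriven and Peyré [1, Theorem 1] made this quantitative for general random features in any dimension. Their proof uses more than twenty intermediate statements, in four stages:

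1. Construct a certificate for the limit kernel, following [4].
2. Transfer it to the sampled kernel, following [5], with separate arguments for the different derivatives and sign models.
3. Show that the sampled certificate stays non-degenerate when the support moves.
4. Construct the solution by a quantitative implicit function theorem, following [6], and verify its optimality.

I know of no other proof. The sequels [2, 8] bound the mass near the true spikes but do not count the recovered spikes. Li and Tang [7] treat one-dimensional Fourier measurements. The recent exact recovery theorem [9] concerns ReLU features and sufficiently small noise.

### What is new

The proof below consists of two lemmas, one sampling estimate and a comparison argument.

* **Stages 3 and 4 disappear.** The coefficients of the certificate at the true support predict how the spikes move. Evaluating the objective at this prediction shows that every minimiser has nearly the same certificate.
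* **Stages 1 and 2 become one interpolation problem.** Its sampling errors are values of a single random linear functional. One moment bound handles all derivatives and both sign models.
* **Complex amplitudes get the right interpolation conditions.** Optimality forces $\nabla|\eta|^2=0$ at a spike. The condition $\nabla\eta=0$ imposed in [1] overdetermines the complex problem.

The external tools are the Bernstein and Khintchine inequalities, the standard optimality conditions and, for smoothness only, the ordinary implicit function theorem.

The completed square (11) is standard in regularisation theory; see [10, 11]. Our comparison measure is an off-the-grid analogue of Fuchs's formula for the Lasso [12]. Its use is close in spirit to second-order source conditions [13].

## 2. The theorem

### Setting

Let $\mathcal X$ be a compact domain in $\mathbb R^d$, or the torus. Let $\varphi_\omega:\mathcal X\to\mathbb C$ be smooth random features, and let $\omega_1,\dots,\omega_m$ be independent copies of $\omega$. For functions of $\omega$, put
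$$\langle f,g\rangle=\mathbb E\,\bar fg,\qquad \langle f,g\rangle_m=\frac1m\sum_{l=1}^m\overline{f(\omega_l)}g(\omega_l),$$
with norms $\|\cdot\|$ and $\|\cdot\|_m$. We identify $f$ with $m^{-1/2}(f(\omega_l))_l$ when convenient, so $\|\cdot\|_m$ is the Euclidean norm of $\mathbb C^m$.

Write $\varphi(x)$ for $\omega\mapsto\varphi_\omega(x)$, and $\Phi\mu=\int\varphi\,d\mu$. We observe
$$y=\Phi\mu_0+w,\qquad \mu_0=\sum_{i=1}^sa_{0,i}\delta_{x_i}.$$
Put $\sigma_i=a_{0,i}/|a_{0,i}|$ and $a_{\min}=\min_i|a_{0,i}|$. The BLASSO minimises, over complex measures,
$$J(\mu)=\tfrac12\|y-\Phi\mu\|_m^2+\lambda|\mu|(\mathcal X).$$

Let $K^{(ij)}(x,x')=\langle\nabla^i\varphi(x),\nabla^j\varphi(x')\rangle$ and $K=K^{(00)}$. As in [1], $K(x,x)=1$ and $K^{(01)}(x,x)=0$; the latter is automatic for real $K$. The Fisher metric $|q|_x=\|\nabla\varphi(x)q\|$ is assumed positive definite. Distances and operator norms of derivatives refer to this metric.

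In an orthonormal frame, these normalisations give
$$\begin{gathered}\varphi(x),\nabla_1\varphi(x),\dots,\nabla_d\varphi(x)\ \text{ are orthonormal},\\ K^{(02)}(x,x)=-I,\qquad \|\varphi(x)-\varphi(x')\|\le\operatorname{dist}(x,x').\end{gathered}\tag{1}$$
Set $b^2=\sup_x\|K^{(22)}(x,x)\|$, so that $b\ge1$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants only.

### Hypotheses

The following are implied by Assumptions I–III of [1]. The spikes are $\Delta$-separated, $0<r<\Delta/4$, $0<\varepsilon_0<1$ and $0<\varepsilon_2<r^{-2}$. Put $\varepsilon=\min(\varepsilon_0,\varepsilon_2)$.

**(A1)** If $\operatorname{dist}(x,x')\le r$, then
$$\operatorname{Re}K^{(02)}\preceq-\varepsilon_2I,\qquad \|\operatorname{Im}K^{(02)}\|\le M:=\frac{\sqrt{\varepsilon_2(2-\varepsilon_2r^2)}}{2r},\qquad \|K^{(12)}\|\le B_{12}.$$

**(A2)** If $\operatorname{dist}(x,x')\ge r$, then $|K|\le1-\varepsilon_0$.

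**(A3)** If $\operatorname{dist}(x,x')\ge\Delta/4$, then $\|K^{(ij)}\|\le h/s$ for $i\le1$ and $j\le2$, where
$$h=\frac1{32}\min\Big(\varepsilon_0,\frac{\varepsilon_2}{1+B_{12}}\Big).$$

**(F)** Let $0<\rho\le1/2$ and $\mathcal L_j(\omega)=\sup_x\|\nabla^j\varphi_\omega(x)\|$. There are numbers $L_0,\dots,L_3$ such that $G=\{\omega:\mathcal L_j(\omega)\le L_j\text{ for }j\le3\}$ satisfies
$$\mathbb P(G^c)\le\rho/m,\qquad \mathbb E[\mathcal L_j^21_{G^c}]\le\varepsilon/m\quad(j\le 3).$$

The tail assumption of [1] gives (F), since $\mathcal L_j^21_{G^c}\le L_j^21_{G^c}+(\mathcal L_j^2-L_j^2)_+$.

By Cauchy–Schwarz we may take $B_{12}\le b$. By (1) and (F), we lose only constants by assuming $L_0,L_1,L_2\ge1$. Then $b\le2L_2$.

The proof in [1] also uses three geometric conventions without stating them.

**(G1)** Along geodesics, $(f\circ\gamma)''=\nabla^2f[\dot\gamma,\dot\gamma]$; see [1, Lemma B.1]. Thus derivatives are covariant, as in [2]. They agree with the coordinate derivatives written in [1] when the metric is constant. Section 7.2 treats coordinate derivatives for non-constant metrics.

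**(G2)** The closed balls $\mathcal B_i$ of radius $r$ about the $x_i$ lie in the interior of $\mathcal X$, so Taylor expansion is available there.

**(G3)** For each $t>0$, $\mathcal X$ is covered by $(1+4R/t)^d$ balls of radius $t$. Here $R$ is the diameter, enlarged if necessary. No enlargement is needed for flat tori or flat convex domains.

Finally, put
$$L=\max(L_1,L_2,L_3),\qquad N=\frac{dRL}{r\varepsilon},\qquad C=\frac{L_0^2+b^2L_1^2+L_2^2}{\varepsilon^2},\qquad \delta=\min\Big(\varepsilon_0,\frac{\varepsilon_2}b\Big).$$
Note that $\varepsilon/b\le\delta\le\varepsilon$.

**Theorem.** *There are absolute constants $A,c>0$ with the following property. Suppose that either*

* *(a) the $\sigma_i$ are independent, symmetric and independent of the samples, and $m\ge ACs\log(N^d/\rho)\sqrt{\log(s/\rho)}$; or*
* *(b) the $\sigma_i$ are arbitrary fixed signs, and $m\ge ACs^{3/2}\log(N^d/\rho)$.*

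*Then, with probability at least $1-\rho$, the following hold simultaneously for all $(\lambda,w)$ with*
$$0<\lambda\le\frac{c\,a_{\min}}{sb^2},\qquad \|w\|_m\le c\delta\lambda.\tag{2}$$

1. *The minimiser of $J$ is unique and has exactly $s$ atoms.*
2. *It can be written $\sum_ia_i\delta_{\hat x_i}$, where*
$$|a_i-(a_{0,i}-\lambda\sigma_i)|\le\frac{\varepsilon\lambda}{20},\qquad \operatorname{dist}(\hat x_i,x_i)\le\frac{\varepsilon\lambda}{20|a_{0,i}|}.\tag{3}$$
3. *The map $(\lambda,w)\mapsto(a_i,\hat x_i)_i$ is $C^1$. It extends in a $C^1$ manner to $(0,0)$, with value $(a_{0,i},x_i)_i$.*

### Comparison with the printed statement

Our $C$ is at most that of [1], and Steinhaus signs are symmetric. So the sample sizes of [1] suffice. Its noise condition $\|w\|_m\lesssim\lambda\min(\varepsilon_0/L_0,\varepsilon_2/L_2)$ implies ours.

Three assertions in [1] are false as printed (Section 7.1). They are corrected as follows.

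**Signs.** Complex noise can rotate an amplitude, so $\operatorname{sign}a_i=\sigma_i$ cannot hold in general. By (3), the difference is $O(\varepsilon\lambda/|a_{0,i}|)$. For real features and real data, uniqueness makes the solution real, and the signs agree exactly.

**Error bound.** Summing (3) gives
$$\|a-a_0\|_2+\Big(\sum_i\operatorname{dist}(\hat x_i,x_i)^2\Big)^{1/2}\le\sqrt s\,\lambda\Big(\frac{21}{20}+\frac1{20a_{\min}}\Big).$$
For $a_{\min}\le0.9$ this implies the printed bound $\sqrt s(\lambda+\|w\|_m)/a_{\min}$. For $a_{\min}\le1$ it does so up to a factor $1.1$. For $a_{\min}>1$ the printed bound is false.

**Range of $\lambda$.** The printed range is $\lambda\lesssim D/s$, with
$$D=\underline a\,\min\Big(r\sqrt s,\ \frac{\varepsilon\sqrt s}{\mathbb L_2^2\|a_0\|_2},\ \frac{\varepsilon}{C_H(B+\mathbb L_2^2)}\Big).$$
Here $\underline a=\min_i\min(|a_{0,i}|,|a_{0,i}|^{-1})$, $\mathbb L_2\ge L_2$, $B>0$, and $C_H$ bounds the variation of the metric.

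We read $C_H$ in this formula as $1+C_H$. That is the factor obtained in the proof of [1, Theorem D.2], and with $C_H=0$ the printed range is false. With this correction, (2) contains the whole range of [1]. It also contains the uncorrected range whenever $C_H\ge\varepsilon$ or $\|a_0\|_2\ge\varepsilon\sqrt s$. We claim nothing outside (2).

## 3. The kernel near a spike

Put $k_i=K(\cdot,x_i)$ and define the *cap*
$$T_i=\{x\in\mathcal B_i:\ |k_i(x)|\ge1-\varepsilon/8\}.$$
For a scalar function $g$, write $|\nabla^jg|=\sup_q|\nabla^jg[q,\dots,q]|$, the supremum being over real unit tangent vectors.

**Lemma 1.**

1. *Some point is at distance exactly $r$ from $x_i$, and $\varepsilon_0\le r^2/2$.*
2. *Every minimising geodesic from $x_i$ to a point of $T_i$ lies in $T_i$.*
3. *If $|g|,|\nabla g|\le\varepsilon/14$ and $|\nabla^2g|\le\varepsilon_2/28$ on $T_i$, then $\nabla^2|k_i+g|^2\preceq-(\varepsilon_2/5)I$ on $T_i$.*
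4. *Any two points of $T_i$ are joined by a geodesic in $T_i$.*

*Proof.* Write $k=k_i=u+\mathrm iv$.

(1) The Hessian of $u$ is negative definite on $\mathcal B_i$. So $u$ attains its minimum over $\mathcal B_i$ at a point $x$ at distance $r$. There,
$$1-\varepsilon_0\ge u(x)=1-\tfrac12\|\varphi(x)-\varphi(x_i)\|^2\ge1-r^2/2.$$
With the definition of $M$ and $\varepsilon^2\le\varepsilon_0\varepsilon_2$, we obtain
$$Mr^2\le\tfrac12,\qquad M^2r^2\le\varepsilon_2/2,\qquad M\varepsilon\le\varepsilon_2/2.\tag{4}$$

(2) Along a unit-speed geodesic from $x_i$, for $0<t\le r$, (A1) gives
$$u'\le-\varepsilon_2t,\qquad |v|\le Mt^2/2\le\tfrac14,\qquad |vv'|\le M^2t^3/2\le\varepsilon_2t/4.$$
Hence $|k|$ strictly decreases where $u>1/4$ and strictly increases where $u<-1/4$.

On $T_i$ we have $|u|\ge\sqrt{(7/8)^2-(1/4)^2}>5/6$. By (A2), $T_i$ lies in the open ball. If the compact set $T_i\cap\{u<0\}$ were non-empty, we could maximise $|k|$ on it and then increase $|k|$ by prolonging a geodesic from $x_i$. This is impossible, so $u>5/6$ on $T_i$.

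Since $u$ decreases, it exceeds $5/6$ along the whole minimising geodesic to a point of $T_i$. Thus $|k|$ decreases along that geodesic, which therefore stays in $T_i$.

(3) Let $f=k+g$, with primes denoting derivatives along a unit-speed geodesic. Then
$$\tfrac12(|f|^2)''=\operatorname{Re}f\operatorname{Re}f''+\operatorname{Im}f\operatorname{Im}f''+|f'|^2.$$
Bessel's inequality and (1) give $|k'|^2\le1-|k|^2\le\varepsilon/4$ on $T_i$. Using (4), the three terms are respectively at most
$$\begin{aligned}
-\left(\tfrac56-\tfrac1{14}\right)\tfrac{27}{28}\varepsilon_2&\le-0.73\,\varepsilon_2,\\
\left(\tfrac{Mr^2}2+\tfrac\varepsilon{14}\right)\left(M+\tfrac{\varepsilon_2}{28}\right)&\le0.30\,\varepsilon_2,\\
\left(\tfrac12+\tfrac1{14}\right)^2\varepsilon&\le0.33\,\varepsilon_2.
\end{aligned}$$

(4) This is the Tietze–Nakajima argument. By part 2 and compactness, the two points are joined by a shortest path within $T_i$. By part 3, $|k|^2$ has negative definite Hessian near $T_i$. So the geodesic between two sufficiently close points of the path stays in $T_i$. The path is therefore locally minimising in $\mathcal X$, hence a geodesic. ∎

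## 4. The sampling estimate

Fix $\kappa=10^{-4}$ and an orthonormal frame at each spike. For $z=(\alpha_i,\beta_i)_i\in(\mathbb C\times\mathbb C^d)^s$ and $p\in\mathbb C^m$, put
$$\Gamma z=\sum_i\big(\alpha_i\varphi(x_i)+\nabla\varphi(x_i)\beta_i\big),\qquad \eta_p(x)=\langle\varphi(x),p\rangle_m.$$

**Proposition 2.** *If $A$ is large enough, the following hold with probability at least $1-\rho$.*

* **(P1)** *$\|\Gamma\zeta\|_m^2\ge|\zeta|^2/2$ for all $\zeta$.*
* **(P2)** *For all $x$ and all real unit $q$, we have $\|\varphi(x)\|_m\le2$, $\|\nabla\varphi(x)q\|_m\le2$ and $\|\nabla^2\varphi(x)[q,q]\|_m\le2b$.*
* **(P3)** *There is $z$, with $\beta_i\in\sigma_i\mathbb R^d$, such that $p_0=\Gamma z$ and $\eta_0=\eta_{p_0}$ satisfy*
$$\eta_0(x_i)=\sigma_i,\qquad \operatorname{Re}\big(\bar\sigma_i\nabla\eta_0(x_i)\big)=0.\tag{5}$$
*Moreover, the error $e=\eta_0-\langle\varphi(\cdot),\Gamma z\rangle$ satisfies $|e|,\ b|\nabla e|,\ |\nabla^2e|\le\kappa\varepsilon$ on $\mathcal X$.*

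We use two standard inequalities. Write $\|Y\|_{(n)}=(\mathbb E|Y|^n)^{1/n}$, for $n\ge2$.

*Khintchine.* For independent fair signs $\xi_i$, $\|\sum c_i\xi_i\|_{(n)}\lesssim\sqrt n\,(\sum|c_i|^2)^{1/2}$.

*Bernstein.* Let $Y_l$ be independent copies of a random matrix $Y$ with $\nu$ columns. Suppose $\|Y\|\le H$ and $\|\mathbb EYY^*\|,\|\mathbb EY^*Y\|\le v$. For $t\ge1$, with probability at least $1-8\nu e^{-t}$,
$$\Big\|\frac1m\sum_lY_l-\mathbb EY\Big\|\lesssim\sqrt{vt/m}+Ht/m.$$
This is [14, Theorem 7.3.1]. Taking $mvI_\nu$ as the column variance bound there makes the intrinsic dimension at most $2\nu$.

For bounded functions of $\omega$, let $\mathsf D(\chi,\psi)=\langle\chi,\psi\rangle_m-\langle\chi,\psi\rangle$. Integrating the scalar Bernstein inequality gives
$$\|\mathsf D(\chi,\psi)\|_{(n)}\lesssim\Big(\|\chi\|\sqrt{n/m}+\|\chi\|_\infty\,n/m\Big)\|\psi\|_\infty.\tag{6}$$

*Proof of Proposition 2.* Put $n=12\log(N^d/\rho)$ and $\ell=\log(s/\rho)$. Let $\theta=n$ in case (a) and $\theta=s$ in case (b).

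Lemma 1 gives $R\ge r$ and $\varepsilon^2\le1/2$, and we also have $r\varepsilon\le1$. Hence $N\ge\max(\sqrt2L,RL,R/r)$ and $n\ge4d$. Separation and (G3) give $s\le(5N)^d$, so $\log(s(d+1)/\rho)\lesssim n$. In both cases, therefore,
$$m\gtrsim ACs\big(n+\sqrt{\theta\ell n}\big).\tag{7}$$

**The linear system.** Define the vector $\gamma(\omega)$ by $\gamma^*\zeta=1_G\Gamma\zeta$. Then $|\gamma|^2\le Cs$. Let $\Upsilon=\mathbb E\gamma\gamma^*$, and let $\hat\Upsilon$ be its empirical version.

By (1) and (A3), the Gram matrix of $\Gamma$ for $\langle\cdot,\cdot\rangle$ is within $2h\le1/16$ of $I$. By (F), truncation changes it by at most $2s/m$. Thus $\|\Upsilon-I\|\le1/4$.

Let $V=\{z:\beta_i\in\sigma_i\mathbb R^d\text{ for all }i\}$, and let $P$ be the real-orthogonal projection onto $V$. The space $V$ depends only on the pairs $\{\sigma_i,-\sigma_i\}$. Condition on these pairs and write $\sigma_i=\xi_i\tau_i$ with $\tau_i$ fixed. In case (a) the $\xi_i$ are independent fair signs. In case (b) take $\xi_i=1$.

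Let $U$ be the matrix with $s$ columns whose $i$th column is $(P\Upsilon|_V)^{-1}$ applied to the vector with the single non-zero entry $\alpha_i=\tau_i$. Then $\|U\|\lesssim1$. Put $W=(\Upsilon-\hat\Upsilon)U$.

Apply Bernstein's inequality to $\gamma\gamma^*$ and to $\gamma\gamma^*U$, with $H,v\lesssim Cs$. We get an event $\mathcal E$, independent of $\xi$ and of probability at least $1-\rho^2/6$, on which
$$\|\hat\Upsilon-I\|\le\tfrac12,\qquad \|W\|\lesssim\sqrt{Cs\ell/m}.$$
On $\mathcal E$, the equation $P\hat\Upsilon z=(\sigma_i,0)_i$ has the solution
$$z=U\xi+(P\hat\Upsilon|_V)^{-1}PW\xi\in V,\qquad |z|\le2\sqrt s.\tag{8}$$

**Chaining.** For $j\le2$, let
$$\Psi_j=\{1_G\nabla^j\varphi(x)[q,\dots,q]:\ x\in\mathcal X,\ q\text{ a real unit vector}\}.$$
In the supremum norm, these functions are $2L$-Lipschitz in $q$, and $L$-Lipschitz in $x$ under parallel transport of $q$. By (G3), $\Psi_j$ has a $2^{-k}$-net of size $M_k\le(9N2^k)^{2d}$ for each $k\ge0$. Our choice of $n$ gives $M_k^{1/n}\lesssim2^{k/2}$.

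Consequently, every random seminorm $Z$ that is continuous for the supremum norm satisfies
$$\Big\|\sup_{\Psi_j}Z\Big\|_{(n)}\lesssim\sup_{\psi\in\Psi_j}\|Z(\psi)\|_{(n)}+\sup_{\|\psi\|_\infty\le1}\|Z(\psi)\|_{(n)}.\tag{9}$$
This is Kolmogorov's argument. Link each point of the $k$th net to a nearest point of the previous net. Taking the maximum over these $M_k$ links costs a factor $M_k^{1/n}$ in $L^n$, and $\sum_k2^{k/2}2^{1-k}$ converges.

In particular, define
$$S(\psi)=\sup\{|\mathsf D(\chi,\psi)|:\ \chi\in\Psi_0\cup\Psi_1\cup b^{-1}\Psi_2\}.$$
These $\chi$ satisfy $\|\chi\|\le1$ and $\|\chi\|_\infty\le\sqrt C$. So (6), (7) and (9) give $\|S(\psi)\|_{(n)}\lesssim\sqrt{n/m}\,\|\psi\|_\infty$.

**The moment bound.** Fix $\psi$ with $\|\psi\|_\infty\le1$, and split $\mathsf D(\gamma^*z,\psi)$ according to (8).

For the first term, condition on $\xi$. The function $\gamma^*U\xi$ has $L^2$ norm $O(\sqrt s)$ and supremum norm $O(s\sqrt C)$. By (6) and (7), this term has $L^n$ norm $O(\sqrt{sn/m})$.

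For the second term, condition on the samples, in $\mathcal E$. For $\zeta\in V$ we have $|\mathsf D(\gamma^*\zeta,\psi)|\le\sqrt{2s}\,|\zeta|S(\psi)$. So this term has the form $\sum c_i\xi_i$, with
$$\Big(\sum_i|c_i|^2\Big)^{1/2}\lesssim\sqrt s\,\|W\|\,S(\psi).$$
Use Khintchine's inequality in case (a) and Cauchy–Schwarz in case (b). Either costs a factor $O(\sqrt\theta)$.

Thus the seminorm $Z(\psi)=1_{\mathcal E}|\mathsf D(\gamma^*z,\psi)|+S(\psi)$ satisfies
$$\|Z(\psi)\|_{(n)}\lesssim\sqrt{\frac{sn}m}+\frac{s\sqrt{C\theta\ell n}}m\lesssim\frac1{\sqrt{AC}}.$$
Apply (9) and Markov's inequality. For large $A$, outside an event of probability $e^{-n}\le\rho^2/12$,
$$\sup_{\Psi_j}Z\le\frac{\kappa L_j}{2\sqrt C}\qquad(j=0,1,2).\tag{10}$$

**Conclusion.** All samples lie in $G$ with probability at least $(1-\rho/m)^m\ge1-\rho+\rho^2/4$. So, with probability at least $1-\rho$, this holds together with $\mathcal E$ and (10).

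Then $\mathcal E$ gives (P1), and the equation for $z$ is exactly (5). Taking $\chi$ proportional to $\psi$ in the bound on $S(\psi)$ gives (P2).

Finally, $L_0,bL_1,L_2\le\varepsilon\sqrt C$. So (10) gives the bounds in (P3), with $\kappa/2$, for the truncated features. By (F) and Cauchy–Schwarz, removing the truncation adds at most
$$\|1_{G^c}\mathcal L_j\|\,\|1_{G^c}\Gamma z\|\le3s\varepsilon/m\le\kappa\varepsilon/(2b).\qquad∎$$

## 5. All nearby certificates are non-degenerate

From now on we assume (P1)–(P3). The rest of the proof is deterministic.

**Lemma 3.** *We have $|\alpha_i-\sigma_i|\le\varepsilon/29$ and $|\beta_i|\le\varepsilon/29$. If $\|p-p_0\|_m\le\kappa\delta$, then:*

1. *On $\mathcal B_i$, $\eta_p=\alpha_i(k_i+g)$, where $|g|,|\nabla g|\le\varepsilon/14$ and $|\nabla^2g|\le\varepsilon_2/28$.*
2. *On each cap, $\nabla^2|\eta_p|^2\preceq-(\varepsilon_2/6)I$. Outside the caps, $|\eta_p|<1$.*

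*In particular, $|\eta_0|\le1$ everywhere, and $1-|\eta_0(x)|\ge\varepsilon_2\operatorname{dist}(x,x_i)^2/24$ on $T_i$.*

*Proof.* Let $\Theta=\max_i(|\alpha_i|+|\beta_i|)$. Write
$$\eta_0=\alpha_ik_i+K^{(01)}(\cdot,x_i)\beta_i+f_i+e,$$
where $f_i$ collects the terms from the other spikes. At any point for which $x_i$ is a nearest spike, (A3) gives $|\nabla^jf_i|\le h\Theta$ for $j\le2$.

Evaluate at $x_i$, using (1), (5) and the fact that $\bar\sigma_i\beta_i$ is real. This gives
$$|\alpha_i-\sigma_i|\le h\Theta+\kappa\varepsilon,\qquad |\beta_i|\le h\Theta+\kappa\varepsilon/b.$$
Hence $\Theta\le(1+2\kappa)/(1-2h)\le\frac{16}{15}(1+2\kappa)$. It follows that
$$h\Theta+4\kappa\varepsilon\le\varepsilon/29,\qquad (1+B_{12})h\Theta+4\kappa\varepsilon_2\le\varepsilon_2/29.$$
This proves the coefficient bounds, and $|\alpha_i|\ge28/29$.

Define $g$ by $\eta_p=\alpha_i(k_i+g)$, and bound $\eta_p-\eta_0$ using (P2). By (1), $\|K^{(01)}\|,\|K^{(11)}\|\le1$. So wherever $x_i$ is a nearest spike,
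$$|\alpha_ig|,\ |\alpha_i\nabla g|\le|\beta_i|+h\Theta+3\kappa\varepsilon\le2\varepsilon/29.$$
On $\mathcal B_i$, since $B_{12}\le b$,
$$|\alpha_i\nabla^2g|\le B_{12}|\beta_i|+h\Theta+3\kappa\varepsilon_2\le\varepsilon_2/29.$$
This proves part 1, and Lemma 1(3) gives the Hessian bound. Outside the caps, choosing a nearest spike gives
$$|\eta_p|\le(1+\varepsilon/29)(1-\varepsilon/8+\varepsilon/14)<1.$$

By (5), $|\eta_0|^2$ has value $1$ and gradient $0$ at $x_i$. Integrating its Hessian along the geodesics of Lemma 1(2) proves the last assertion. ∎

## 6. Proof of the theorem

Minimisers exist by weak-* compactness. We use the standard optimality conditions [3]. A measure $\mu$ is a minimiser exactly when its residual $p=(y-\Phi\mu)/\lambda$ satisfies $|\eta_p|\le1$ and $\mu=\eta_p|\mu|$. By strict convexity of the squared norm, all minimisers have the same residual.

For any $p\in\mathbb C^m$, completing the square shows that $J$ differs by a constant from
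$$J_p(\mu)=\tfrac12\|y-\Phi\mu-\lambda p\|_m^2+\lambda\Big(|\mu|(\mathcal X)-\operatorname{Re}\int\bar\eta_p\,d\mu\Big).\tag{11}$$

If $\mu=\sum_ia_i\delta_{\exp_{x_i}v_i}$ with $|v_i|\le r$, then Taylor's formula and (P2) give
$$\big\|\Phi(\mu-\mu_0)-\Gamma(a_i-a_{0,i},\,a_iv_i)_i\big\|_m\le b\sum_i|a_i||v_i|^2.\tag{12}$$

### Step 1. One comparison measure

Define
$$a_i'=a_{0,i}-\lambda\alpha_i,\qquad v_i'=-\lambda\beta_i/a_{0,i},\qquad x_i'=\exp_{x_i}v_i',\qquad \mu'=\sum_ia_i'\delta_{x_i'}.$$
The vector $v_i'$ is real because $\beta_i\in\sigma_i\mathbb R^d$. Put $t_i=\lambda/|a_{0,i}|$. By (2) and Lemma 3,
$$\sum_it_i\le c/b^2,\qquad |v_i'|\le\varepsilon t_i\le c\min(r,1/b).$$

We have $(a_i'-a_{0,i},a_i'v_i')_i=-\lambda z-(0,\lambda\alpha_iv_i')_i$. So (12) and (P2) give
$$\|y-\Phi\mu'-\lambda p_0\|_m\lesssim\|w\|_m+\lambda b\varepsilon\sum_it_i\lesssim c\lambda\delta.$$

Next we bound the second term of $J_{p_0}(\mu')$. By (1) and Cauchy–Schwarz, $|\nabla^2k_i(x)|\le1+b\operatorname{dist}(x,x_i)$. Lemma 3 therefore shows that $|\nabla^2\eta_0|\lesssim1$ between $x_i$ and $x_i'$, and that $|\nabla\eta_0(x_i)|\lesssim1$.

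By (5), the number $\bar\sigma_i\eta_0(x_i')$ has real part $1+O(\varepsilon^2t_i^2)$ and imaginary part $O(\varepsilon t_i)$. The same is true of
$$\bar\sigma_i\operatorname{sign}a_i'=\operatorname{sign}\big(1-t_i+O(\varepsilon t_i)\big).$$
Consequently,
$$\sum_i\Big(|a_i'|-\operatorname{Re}\big(\overline{\eta_0(x_i')}\,a_i'\big)\Big)\lesssim\sum_i|a_{0,i}|\varepsilon^2t_i^2=\lambda\varepsilon^2\sum_it_i\le c\lambda\delta^2.$$

Thus $J_{p_0}(\mu')\lesssim c\lambda^2\delta^2$. Any minimiser $\mu$ satisfies $J_{p_0}(\mu)\le J_{p_0}(\mu')$. Both terms of $J_{p_0}$ are non-negative, since $|\eta_0|\le1$. So $\mu$ and its residual $p$ satisfy
$$\|p-p_0\|_m\lesssim\sqrt c\,\delta,\qquad \int(1-|\eta_0|)\,d|\mu|\lesssim c\lambda\delta^2.\tag{13}$$

### Step 2. Exactly one atom in each cap

For small $c$, Lemma 3 applies to $p$. The function $|\eta_p|$ equals $1$ at no more than one point of each cap. Otherwise, strict concavity along a geodesic from Lemma 1(4) would give $|\eta_p|>1$ between two such points.

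Hence $\mu=\sum_ia_i\delta_{\hat x_i}$ with $\hat x_i\in T_i$, where for now some $a_i$ may vanish. Write $\hat x_i=\exp_{x_i}v_i$ with $|v_i|=\operatorname{dist}(\hat x_i,x_i)$. Lemma 3 and (13) give
$$b\sum_i|a_i||v_i|^2\lesssim cb\lambda\delta^2/\varepsilon_2\le c\lambda\delta.$$
Also, $\Phi(\mu-\mu_0)+\lambda\Gamma z=w-\lambda(p-p_0)$. By (12), (13) and (P1),
$$\big|(a_i-a_{0,i},\,a_iv_i)_i+\lambda z\big|\lesssim\sqrt c\,\lambda\varepsilon.$$
For small $c$, the coefficient bounds of Lemma 3 now give
$$|a_i-a_{0,i}+\lambda\sigma_i|\le\varepsilon\lambda/25,\qquad |a_i||v_i|\le\varepsilon\lambda/25.$$
In particular, $|a_i|\ge\frac45|a_{0,i}|$. So every minimiser has exactly $s$ atoms and satisfies (3).

### Step 3. Uniqueness

The common residual determines the points $\hat x_i$ and the signs $\eta_p(\hat x_i)$.

The vectors $\eta_p(\hat x_i)\varphi(\hat x_i)\in\mathbb C^m$ are linearly independent over $\mathbb R$. Otherwise we could move the moduli $|a_i|$ along a dependence until one vanished. This keeps $J_p=0$, so it would produce a minimiser with fewer than $s$ atoms, contrary to Step 2.

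The common value of $\Phi\mu$ therefore determines the moduli too.

### Step 4. Smoothness

Restrict $J$ to measures $\nu=\sum_i\varrho_ie^{\mathrm i\vartheta_i}\delta_{u_i}$ with $\varrho_i>0$. This gives a function $F$ that is smooth in $(\varrho,\vartheta,u)$ and in $(\lambda,w)$. By (11), near the minimiser $\mu$ it equals a constant plus
$$\tfrac12\|\Phi(\nu-\mu)\|_m^2+\lambda\sum_i\varrho_i\big(1-|\eta_p(u_i)|\big)+\lambda\sum_i\varrho_i|\eta_p(u_i)|\big(1-\cos(\vartheta_i-\arg\eta_p(u_i))\big).$$

All three terms are non-negative and vanish at $\mu$. So a null vector of the Hessian of $F$ is null for the Hessian of each term. The second term forces $\dot u=0$, by Lemma 3. The third then forces $\dot\vartheta=0$. The first forces $\dot\varrho=0$, by Step 3. Thus the Hessian is positive definite.

By uniqueness and compactness, the parameters of $\mu$ depend continuously on $(\lambda,w)$. They solve $\nabla F=0$, so the implicit function theorem shows that they are $C^1$.

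As $(\lambda,w)\to(0,0)$, they converge to $(a_{0,i},x_i)_i$ by (3). The Hessian at that point is $\|\Gamma(\dot a_i,a_{0,i}\dot x_i)_i\|_m^2$, which is positive definite by (P1). So the same argument applies there. ∎

## 7. Remarks on the printed statement

This section is not used in the proof.

### 7.1 Counterexamples

Take $s=1$, features with $|\varphi_\omega|=1$, and $w=\zeta\varphi(x_1)$. Put $a=a_0+\zeta$. By Cauchy–Schwarz and the optimality conditions,
$$(1-\lambda/|a|)_+\,a\,\delta_{x_1}$$
is a minimiser.

* If $\zeta/a_0$ is not real, the sign changes, however small $\zeta$ is.
* If $\zeta=0$ and $\lambda<|a_0|$, the amplitude error is $\lambda$. This exceeds the printed bound $\lambda/|a_0|$ when $|a_0|>1$.
* If $\zeta=0$ and $\lambda\ge|a_0|$, zero is a minimiser. But for $C_H=0$ and small $|a_0|$, the printed formula gives $D=r|a_0|$. So the printed range fails if $r$ can be arbitrarily large.

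To see that it can, take $\mathcal X=[-3/2,3/2]$, $x_1=0$ and $\varphi_\omega(x)=e^{\mathrm i\omega x}$. Let $\omega$ be an odd integer, drawn with probability proportional to $q^{|\omega|}\omega^{-2}$, where $0<q<1$. Then $K$ is a real function of $t=x-x'$, and
$$-K''(t)=\frac{q(1-q^2)\cos t}{Z_q\,|1-q^2e^{2\mathrm it}|^2},\qquad Z_q=\sum_{j\ge1\text{ odd}}q^jj^{-2}\le\frac{\pi^2}8.$$
This is positive for $|t|\le1$, and $|K(t)|<1$ for $1\le|t|\le3$.

So the kernel is admissible with $C_H=0$, $r=\sqrt{-K''(0)}$, small $\varepsilon_0,\varepsilon_2$ and large $\Delta$. The tails of $\omega$ are exponential, so the sampling hypotheses hold for large $m$. Finally, $r\to\infty$ as $q\to1$.

### 7.2 Coordinate derivatives

With coordinate derivatives and no geometric condition, the statement is false. Let $\mathcal X\subset\mathbb C$ be a thin neighbourhood of the arc $\{e^{\mathrm it}:|t|\le3\pi/4\}$, and let
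$$K(x,x')=\exp\big(-\tau|x^{3/2}-x'^{3/2}|^2/2\big).$$
On the arc, the Hessian of $\frac12|x^{3/2}-x'^{3/2}|^2$ in $x'$ is at least $(\frac94-\frac32)I$. So for small $\tau$, (A1) holds with $r=1$, while (A2) and (A3) are vacuous. Yet neighbourhoods of $e^{2\pi\mathrm i/3}$ and $e^{-2\pi\mathrm i/3}$ carry identical features, so uniqueness fails.

The theorem does hold with coordinate derivatives in place of (G1) **if $K$ is real and each $\mathcal B_i\subset\mathbb R^d$ is star-shaped about $x_i$**. This covers the Laplace kernel of [1], whose distance from $x_i$ increases along rays. The other examples in [1] have constant metrics.

To prove this variant, replace geodesics by straight segments and make three changes.

1. **Lemma 1.** Along a ray from $x_i$, the real function $k_i$ is concave. It decreases from $1$ to a value at least $-1+\varepsilon_0$ at the boundary of $\mathcal B_i$. Thus $k_i\ge7/8$ on $T_i$, and $T_i$ is star-shaped. This replaces part 2. In part 4, use Euclidean length.

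2. **The nets.** For a fixed coordinate vector $q$, we have $\big|\partial_v|q|_x\big|\le\|\nabla^2\varphi(x)[v,q]\|\le b|v|_x|q|_x$. Since $b\le2L$, translation changes Fisher lengths by a bounded factor over distances $O(1/L)$. It can therefore replace parallel transport, changing only the constant in $M_k$.

3. **Taylor's formula.** In (12) and in the last assertion of Lemma 3, replace the squared distance by the same quantity, $2\int_0^1(1-t)|v|_{x_i+tv}^2\,dt$. The inequality in item 2 gives $|v|_{x_i+tv}\le|v|_{x_i}/(1-b|v|_{x_i})$ when $b|v|_{x_i}<1$. The displacements chosen in Step 1, and those obtained at the end of Step 2, satisfy $b|v|_{x_i}\le c$. So their lengths change by a factor $1+O(c)$, which the estimates absorb.

For non-real kernels with a non-constant metric, we prove only the covariant version.
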